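\documentclass[a4paper, reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\GM}{GM}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Taveira Blomenhofer's theorem that
the degree-$6$ Gaussian moment variety in $n$ variables is identifiable up to
a rank asymptotic to $n^4/360$. Our range falls short of the parameter count
by $\mathcal{O}(n^2)$. The idea is to add isotropic noise of variance $t_i$ to
the $i$-th Gaussian. The sixth moments then depend on $t$ through a cubic
polynomial whose leading part is a multiple of $t_1^3+\dots+t_m^3$, and the
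Hessian of this cubic tells the components apart. The proof uses neither
contact loci, nor the Massarenti--Mella theorem, nor a computer.
\end{abstract}

\title[Gaussian Mixture Identifiability via Isotropic Noise]
{Gaussian Mixture Identifiability in degree 6\\ via isotropic noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

The method of moments goes back to Pearson \cite{Pearson}, who used it to fit
a mixture of two normal distributions. In its multivariate version, one knows
some moments of a mixture
\[
Y=\lambda_1\mathcal{N}(\mu_1,\Sigma_1)\oplus\dots\oplus
\lambda_m\mathcal{N}(\mu_m,\Sigma_m)
\]
on $\R^n$ and solves for the weights $\lambda_i$, the means $\mu_i$ and the
covariance matrices $\Sigma_i$. The outcome is meaningful only if the solution
is essentially unique.

\begin{question}\label{question}
How large can the rank $m$ be, if a general mixture of $m$ Gaussians on $\R^n$
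is to be determined by its moments of degree $6$?
\end{question}

The number of these moments and the number of parameters of one Gaussian are
\[
D=\binom{n+5}{6}\qquad\text{and}\qquad N=\frac{n(n+3)}{2},
\]
so $m\le D/N\sim n^4/360$ is necessary. Taveira Blomenhofer \cite{B} showed
that this bound is asymptotically attained. His main result
\cite[Theorems 3.5 and 3.6]{B} states that the Gaussian moment variety
$\GM_6(\C^n)$ is $m$-identifiable for $m\le D/N-\mathcal{O}(n^{3.00001})$, and
that unknown weights can be found from the moments of degree $4$. This paper
gives an elementary proof.

\subsection{Overview of contributions}

Theorem \ref{thm:main} shows that $\GM_6(\C^n)$ is $m$-identifiable whenever
$n\ge4$ and $m<m(n)$, where
\begin{equation}\label{eq:range}
m(n):=\frac{D-\binom{n+3}{4}}{N-1}-\frac N2+2
=\frac DN-\frac{59}{180}\,n^2+\mathcal{O}(n).
\end{equation}
The error term is thus smaller than the one in \cite{B}. For $n=20$, the
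theorem covers $m\le621$, while $D/N=770$.

Theorem \ref{thm:statistical} is the statistical version, for uniform and for
unknown weights. It recovers each mean up to sign. The arXiv version of
\cite[Theorem 3.6]{B} omits these signs, but they cannot be avoided, since
replacing $\mu_i$ by $-\mu_i$ changes no moment of even degree. We show that
the mean of the mixture determines them.

\subsubsection{Techniques}

We write moments as forms in $X_1,\dots,X_n$ and put $Q=X_1^2+\dots+X_n^2$.
If each $\Sigma_i$ is replaced by $\Sigma_i+t_iI$, the sum of the sixth moment
forms of the components changes by
\[
15Q\cdot(\text{linear in }t)+45Q^2\cdot(\text{quadratic in }t)
+15Q^3\cdot(t_1^3+\dots+t_m^3).
\]
Modulo $Q$, nothing changes. A known argument from linear algebra shows that
even modulo $Q$ there are only finitely many decompositions. So a second
decomposition has to follow the first by adding isotropic noise of its own,
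say of variances $u_1,\dots,u_m$. The first term above forces $u$ to be linear
in $t$. The last term then gives $\sum u_i^3=\sum t_i^3$, and this identity
matches the components of the two decompositions one by one.

\subsection{Related work}

Identifiability of univariate mixtures is studied in \cite{ARS}, and an
algorithm for rank $\mathcal{O}(\sqrt n)$ is given in \cite{GHK}. Centered
mixtures of rank $\Theta(n^4)$ are treated in \cite{BCMO}.

The proof in \cite{B} has three parts.
\begin{enumerate}[(i)]
\item General tangent spaces of $\GM_6(\C^n)$ are independent. This is deduced
by a degeneration from the theorems of Nenashev \cite{Nenashev} and of
Alexander and Hirschowitz.
\item The Gauss map of $\GM_6(\C^n)$ is nondegenerate. This is reduced to
$n=2$ and checked by computer.
\item Properties (i) and (ii) imply identifiability. This is a theorem of
Massarenti and Mella \cite{MM}, which improves on \cite{CM}. It rests on the
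structure theory of tangential contact loci and on Bronowski's conjecture for
curves.
\end{enumerate}
The simplest proof that we know of is due to Taveira Blomenhofer and Casarotti
\cite[Section 4.4]{BC}. They obtain (i) for $m\le D/N-N$ from a short
\emph{stationarity lemma}, which generalizes arguments of {\AA}dlandsvik
\cite{Adlandsvik} and Nenashev \cite{Nenashev}. Uniqueness still requires (ii)
and (iii).

We keep the stationarity argument and prove it in full (Lemma
\ref{lem:stationarity}). Our contribution is to apply it modulo $Q$, with the
orthogonal group in place of the general linear group, and then to replace
both (ii) and (iii) by the comparison of coefficients described above. The
range \eqref{eq:range} is asymptotically a little larger than the one in
\cite{BC}. This is only because we sum the dimension increments in Lemma
\ref{lem:stationarity}, which would improve their bound as well.

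The other ingredients are not new. Lemmas \ref{lem:fermat} and
\ref{lem:harmonic} and their proofs are classical. So is the polynomial
dependence of moments on added Gaussian noise; see \cite{CD} for a recent
study. The notation of moment forms and the treatment of the weights (Lemma
\ref{lem:weights}) come from \cite{BCMO} and \cite{B}.

\section{Preliminaries}

\paragraph{Notation}
Throughout, $n\ge4$ and $X=(X_1,\dots,X_n)$. We write $\C[X]_d$ for the space
of forms of degree $d$, and
\[
Q=X_1^2+\dots+X_n^2,\qquad R=\C[X]/(Q)=\bigoplus_{d\ge0}R_d .
\]
A quadratic form of rank at least $3$ is irreducible. Hence $R$ and $R/(X_1)$
are domains, and $X_1$ is a prime element of $R$.

Topological terms refer to the Zariski topology. A property holds for
\emph{general} points if it holds on a dense open set. We need two textbook
facts from algebraic geometry \cite[Lectures 3, 11 and 14]{Harris}.
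\begin{enumerate}
\item[(F1)] The image of a constructible set under a polynomial map contains a
dense open subset of its closure.
\item[(F2)] For a polynomial map $\psi\colon\C^a\to\C^b$, the following are
equivalent: the differential of $\psi$ is injective at some point; the image
of $\psi$ has dimension $a$; the fibre $\psi^{-1}(\psi(x))$ is finite for
general $x$.
\end{enumerate}

\subsection{Identifiability in geometry and the Fermat cubic}

\begin{defi}
An irreducible affine cone $V$ is \emph{$m$-identifiable} if, for general
$v_1,\dots,v_m\in V$, every $m$-tuple of elements of $V$ with sum
$v_1+\dots+v_m$ is a permutation of $(v_1,\dots,v_m)$.
\end{defi}

We will reduce the identifiability of Gaussian mixtures to that of a single
cubic.

\begin{lemma}\label{lem:fermat}
Let $u_1,\dots,u_m$ be linearly independent linear forms in $t_1,\dots,t_m$
with $\sum u_i^3=\sum t_i^3$. Then, after renumbering the $u_i$, we have
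$u_i=\omega_it_i$ with $\omega_i^3=1$.
\end{lemma}

\begin{proof}
Taking Hessian determinants gives
$\det(\partial u_i/\partial t_j)^2\,u_1\cdots u_m=t_1\cdots t_m$. By unique
factorization, $u_i=\omega_it_i$ after renumbering. The coefficient of $t_i^3$
gives $\omega_i^3=1$.
\end{proof}

\subsection{Gaussian moments}

The moments of degree $d$ of a random vector $Y$ are encoded by the form
$\mathcal{M}_d(Y)=\E[(Y^TX)^d]$. For $Y\sim\mathcal{N}(\mu,\Sigma)$, put
$\ell=\mu^TX$ and $q=X^T\Sigma X$. Then $\mathcal{M}_d(Y)$ is $d!$ times the
part of degree $d$ of $\exp(\ell+q/2)$. It is convenient to replace $q$ by the
second moment $r=\ell^2+q$. A Gaussian is then described by a point
\[
x=(\ell,r)\in P:=\C[X]_1\oplus\C[X]_2,\qquad\dim P=N,
\]
and its moment forms of degree $2$, $4$ and $6$ are
\begin{equation}\label{eq:moments}
\begin{alignedat}{2}
s_2(x)&=\ell^2+q&&=r,\\
s_4(x)&=\ell^4+6q\ell^2+3q^2&&=3r^2-2\ell^4,\\
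s_6(x)&=\ell^6+15q\ell^4+45q^2\ell^2+15q^3&&=15r^3-30r\ell^4+16\ell^6 .
\end{alignedat}
\end{equation}
For $c\in\C$ we put $c\cdot x=(c\ell,c^2r)$, so that
$s_d(c\cdot x)=c^ds_d(x)$.

\begin{defi}
The \emph{Gaussian moment variety} $\GM_6(\C^n)$ is the closure of $s_6(P)$.
For $x=(x_1,\dots,x_m)\in P^m$, let
\[
\Phi(x)=s_6(x_1)+\dots+s_6(x_m).
\]
Two tuples $x,y\in P^m$ are \emph{equivalent} if, after renumbering the $y_i$,
we have $y_i=\zeta_i\cdot x_i$ with $\zeta_i^6=1$. A \emph{rival} of $x$ is a
tuple $y\in P^m$ that is not equivalent to $x$ and satisfies
$\Phi(y)=\Phi(x)$.
\end{defi}

\subsubsection{Isotropic noise}
Let $x\in P^m$ have entries $x_i=(\ell_i,r_i)$. For $t\in\C^m$, we denote by
$x+tQ$ the tuple with entries $(\ell_i,r_i+t_iQ)$. These tuples form the
\emph{class of $x$ modulo $Q$}. Expanding \eqref{eq:moments} gives
\begin{equation}\label{eq:noise}
\begin{aligned}
\Phi(x+tQ)&=\Phi(x)+15\,Q\,F_x(t),\qquad\text{where}\\
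F_x(t)&=\sum_{i=1}^mt_i\,s_4(x_i)+3Q\sum_{i=1}^mt_i^2\,s_2(x_i)
+Q^2\sum_{i=1}^mt_i^3 .
\end{aligned}
\end{equation}

\subsection{The stationarity argument}

\begin{lemma}[{after \cite{Adlandsvik}, \cite{Nenashev} and
\cite[Section 3]{BC}}]\label{lem:stationarity}
Let a group $G$ act linearly on nonzero finite-dimensional complex vector
spaces $E$ and $L$, with $L$ irreducible, and let $e=\dim E$. Let
$s\colon E\to L$ be an equivariant polynomial map whose differential is
injective at some point. Write $T_x$ for the image of the differential at $x$.
If
\[
(m-1)e+\binom e2<\dim L,
\]
then $T_{x_1}+\dots+T_{x_m}$ has dimension $me$ for general
$x_1,\dots,x_m\in E$.
\end{lemma}

\begin{proof}
The space $W(x_1,\dots,x_k)=T_{x_1}+\dots+T_{x_k}$ is the column space of a
polynomial matrix, so its dimension attains its maximum $w_k$ at general
points. Put $\delta_k=w_{k+1}-w_k$. For general $z,x_1,\dots,x_k$ we have
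\[
\dim\bigl(T_z\cap W(x_1,\dots,x_k)\bigr)=e-\delta_k .
\]
Hence $e=\delta_0\ge\delta_1\ge\cdots$, and $\delta_k=0$ for large $k$. We
claim that
\begin{equation}\label{eq:claim}
\delta_k=\delta_{k+1}<e\quad\Longrightarrow\quad w_k=\dim L .
\end{equation}

To see this, take general $z,x_1,\dots,x_{2k}$ and put
$A_i=T_z\cap W(x_{i+1},\dots,x_{i+k})$ for $0\le i\le k$. For $i<k$, both
$A_i$ and $A_{i+1}$ lie in $T_z\cap W(x_{i+1},\dots,x_{i+k+1})$, and all three
spaces have the same positive dimension. Thus $0\ne A_0=A_1=\dots=A_k$. Now
fix $z,x_1,\dots,x_k$ and let $x_{k+1},\dots,x_{2k}$ vary. We find that $A_0$
is contained in the subspace
\[
U=\{v\in L\mid v\in W(y)\text{ for general }y\in E^k\}.
\]
Since $gW(y)=W(gy)$ for $g\in G$, this subspace is $G$-stable, and so $U=L$.
Therefore a general $W(y)$ contains a given basis of $L$, which proves
\eqref{eq:claim}.

By \eqref{eq:claim}, we have $\sum_k\delta_k=\dim L$, and no value strictly
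between $0$ and $e$ occurs twice among the $\delta_k$. If $w_m<me$, then the
value $e$ occurs at most $m-1$ times. This gives
$\dim L\le(m-1)e+(e-1)+\dots+2+1$, contrary to the hypothesis.
\end{proof}

Our module $L$ will be the space of spherical harmonics of degree $6$.

\begin{lemma}\label{lem:harmonic}
The real orthogonal group $O(n)$ acts irreducibly on $R_6$.
\end{lemma}

\begin{proof}
Since $O(n)$ is compact, $\C[X]_6=Q\,\C[X]_4\oplus H_1\oplus\dots\oplus H_k$
with irreducible submodules $H_j$. The group is transitive on the unit sphere,
so each $H_j$ contains a form that does not vanish at $(1,0,\dots,0)$.
Averaging over the stabilizer $O(n-1)$ of this point gives a nonzero
$O(n-1)$-invariant in $H_j$. These $k$ sextics are linearly independent modulo
$Q$. But each is a polynomial in $X_1$ and $Q-X_1^2$, hence a scalar multiple
of $X_1^6$ modulo $Q$. Thus $k=1$.
\end{proof}

\subsection{Weighted mixtures}

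Consider two Gaussian mixtures on $\R^n$,
\begin{equation}\label{eq:mixtures}
Y=\bigoplus_{i=1}^m\lambda_i\mathcal{N}(\mu_i,\Sigma_i),\qquad
Y'=\bigoplus_{i=1}^m\lambda_i'\mathcal{N}(\mu_i',\Sigma_i'),
\end{equation}
with $\lambda_i>0$ and $\lambda_i'\ge0$. In particular, $Y'$ may have fewer
than $m$ components. As we only use the formulas \eqref{eq:moments}, the
$\Sigma_i'$ may even be arbitrary real symmetric matrices. Let $z_i,z_i'\in P$
be the parameters of the components, and absorb the weights by setting
\begin{equation}\label{eq:absorb}
x_i=\lambda_i^{1/6}\cdot z_i,\qquad y_i=(\lambda_i')^{1/6}\cdot z_i' .
\end{equation}

\begin{lemma}\label{lem:weights}
Suppose that $x$ has no rival, that the $s_4(x_i)$ are linearly independent,
and that all $\mu_i$ are nonzero. Let $\mathcal{M}_6(Y)=\mathcal{M}_6(Y')$.
If all weights of $Y$ and $Y'$ equal $1/m$, or if
$\mathcal{M}_4(Y)=\mathcal{M}_4(Y')$, then after renumbering
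\[
\lambda_i'=\lambda_i,\qquad\Sigma_i'=\Sigma_i,\qquad\mu_i'=\pm\mu_i
\qquad(i=1,\dots,m).
\]
\end{lemma}

\begin{proof}
We have $\Phi(x)=\mathcal{M}_6(Y)=\mathcal{M}_6(Y')=\Phi(y)$, so
$y_i=\zeta_i\cdot x_i$ with $\zeta_i^6=1$ after renumbering. Both sides are
real and $\mu_i\ne0$, so $\zeta_i=\pm1$. It remains to show that
$\lambda_i'=\lambda_i$. In the uniform case this is given. In the other case
it follows from
\[
\sum_{i=1}^m\lambda_i^{1/3}s_4(x_i)=\mathcal{M}_4(Y)=\mathcal{M}_4(Y')
=\sum_{i=1}^m(\lambda_i')^{1/3}s_4(x_i).\qedhere
\]
\end{proof}

\section{Identifiability from sixth moments}

Recall the threshold $m(n)$ from \eqref{eq:range}. We first show that there
are only finitely many decompositions modulo $Q$.

\begin{lemma}\label{lem:finite}
Let $m<m(n)$. A general $x\in P^m$ has the following properties.
\begin{enumerate}[\upshape(a)]
\item The tuples $y\in P^m$ with $\Phi(y)\equiv\Phi(x)\pmod Q$ form finitely
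many classes modulo $Q$.
\item The quartics $s_4(x_1),\dots,s_4(x_m)$ are linearly independent modulo
$Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Reducing $s_6$ modulo $Q$ gives an $O(n)$-equivariant map from
$E=R_1\oplus R_2$ to $L=R_6$. Here $\dim E=N-1$ and
$\dim L=D-\binom{n+3}{4}$, so $m<m(n)$ is exactly the inequality in Lemma
\ref{lem:stationarity}. The module $L$ is irreducible by Lemma
\ref{lem:harmonic}. The differential at $(\ell,r)$ is
\begin{equation}\label{eq:differential}
(h,p)\longmapsto24\,\ell^3(4\ell^2-5r)\,h+15\,s_4(\ell,r)\,p .
\end{equation}
Let $(h,p)$ be in its kernel at $(\ell,r)=(X_1,X_2^2)$. The prime element
$X_1$ of $R$ does not divide $s_4(\ell,r)=3X_2^4-2X_1^4$, so $X_1^3$ divides
the quadric $p$. Hence $p=0$, and then $h=0$ because $R$ is a domain.

Lemma \ref{lem:stationarity} now shows that the map $E^m\to R_6$ induced by
$\Phi$ has injective differential at a general point. This gives (a), by (F2).
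It also gives (b): if $\sum c_is_4(x_i)=0$ in $R$, then by
\eqref{eq:differential} the vector with entries $(h_i,p_i)=(0,c_iX_1^2)$ is in
the kernel, so all $c_i$ vanish.
\end{proof}

\begin{theorem}\label{thm:main}
Let $n\ge4$ and $m<m(n)$. Then a general $x\in P^m$ has no rival, and
$\GM_6(\C^n)$ is $m$-identifiable.
\end{theorem}

\begin{proof}
The pairs $(x,y)$ such that $y$ is a rival of $x$ form a constructible set.
Suppose that the first assertion fails. Then by (F1), all tuples in some dense
open subset of $P^m$ have a rival. In this subset, choose a tuple $x$, with
entries $x_i=(\ell_i,r_i)$, that satisfies (a) and (b) of Lemma
\ref{lem:finite} and the further general condition
\begin{enumerate}
\item[(c)] $\sum_{i\in J}\ell_i^6\ne0$ for all nonempty
$J\subseteq\{1,\dots,m\}$.
\end{enumerate}

\smallskip\noindent
\emph{Step 1: The rival moves by isotropic noise.}
For general $t\in\C^m$, the tuple $x+tQ$ has a rival $y(t)$, and
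$\Phi(y(t))=\Phi(x+tQ)\equiv\Phi(x)\pmod Q$. By (a), the $y(t)$ lie in
finitely many classes modulo $Q$. Since $\C^m$ is irreducible, one class is
taken on a dense set $S\subseteq\C^m$. Conditions (a)--(c) depend only on the
class of $x$, so we may replace $x$ by $x+t_0Q$ for some $t_0\in S$ and assume
that $0\in S$. Then $y:=y(0)$ is a rival of $x$, and for $t\in S$ we have
$y(t)=y+u(t)Q$ with some $u(t)\in\C^m$. By \eqref{eq:noise},
\begin{equation}\label{eq:key}
F_x(t)=F_y(u(t))\qquad\text{for all }t\in S .
\end{equation}

\smallskip\noindent
\emph{Step 2: The function $u$ is linear.}
Modulo $Q$, equation \eqref{eq:key} reads
\[
\sum_{i=1}^mt_i\,s_4(x_i)=\sum_{i=1}^mu_i(t)\,s_4(y_i)\qquad\text{in }R_4 .
\]
By (b), there is a linear map $\pi\colon R_4\to\C^m$ that sends the $s_4(x_i)$
to the standard basis. Applying it gives $t=Mu(t)$, where $M$ is the constant
$m\times m$ matrix with columns $\pi(s_4(y_i))$. The image of $M$ contains the
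dense set $S$. Thus $M$ is invertible and $u(t)=M^{-1}t$.

\smallskip\noindent
\emph{Step 3: The components match.}
Both sides of \eqref{eq:key} are now polynomials in $t$, so they agree
identically. Their cubic parts give $\sum t_i^3=\sum u_i^3$. By Lemma
\ref{lem:fermat}, we may renumber the $y_i$ so that $u_i=\omega_it_i$ with
$\omega_i^3=1$. The coefficients of $t_i^2$ and of $t_i$ then give
\[
s_2(x_i)=\omega_i^2s_2(y_i)=s_2(\omega_i\cdot y_i),\qquad
s_4(x_i)=\omega_is_4(y_i)=s_4(\omega_i\cdot y_i).
\]
By \eqref{eq:moments}, this means that $\omega_i\cdot y_i=(k_i,r_i)$ for
linear forms $k_i$ with $k_i^4=\ell_i^4$, that is, $k_i^2=\pm\ell_i^2$. Let
$J$ be the set of indices with $k_i^2=-\ell_i^2$. By \eqref{eq:moments} again,
\[
0=\Phi(x)-\Phi(y)=16\sum_{i=1}^m(\ell_i^6-k_i^6)=32\sum_{i\in J}\ell_i^6 .
\]
By (c), the set $J$ is empty. Hence $k_i=\pm\ell_i$ for all $i$, and $y$ is
equivalent to $x$. This contradiction proves the first assertion.

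\smallskip
For the second assertion, we must also allow summands that lie in
$V=\GM_6(\C^n)$ but not in $s_6(P)$. By (F1), such points lie in a closed set
of dimension less than $N$. So the $m$-fold sums that involve one of them lie
in a closed set of dimension less than $mN$. The image of $\Phi$ has dimension
$mN$, by the first assertion and (F2). For general $x$, every decomposition of
$\Phi(x)$ into $m$ elements of $V$ therefore comes from a tuple in $P^m$. This
tuple is equivalent to $x$, so it has the same summands. Finally, by (F1), the
tuples $(s_6(x_1),\dots,s_6(x_m))$ with $x$ general cover a dense open subset
of $V^m$.
\end{proof}

For mixtures on $\R^n$, the result takes the following form.

\begin{theorem}\label{thm:statistical}
Let $n\ge4$ and $m<m(n)$. Let $Y$ and $Y'$ be as in \eqref{eq:mixtures}, where
$Y$ has arbitrary positive weights and general means and positive definite
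covariance matrices. Suppose that
\begin{enumerate}[\upshape(1)]
\item $Y$ and $Y'$ are uniformly weighted and have the same moments of degree
$6$, or
\item $Y$ and $Y'$ have the same moments of degree $4$ and of degree $6$.
\end{enumerate}
Then, after renumbering, $\lambda_i'=\lambda_i$, $\Sigma_i'=\Sigma_i$ and
$\mu_i'=\pm\mu_i$ for all $i$. If moreover $\E[Y]=\E[Y']$, then
$\mu_i'=\mu_i$ for all $i$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:finite}(b) and Theorem \ref{thm:main}, there is a nonzero
polynomial $g$ on $P^m$ such that the three assumptions on $Y$ in Lemma
\ref{lem:weights} hold whenever $g(x)\ne0$, with $x$ as in \eqref{eq:absorb}.
After multiplying together all $g(\zeta_1\cdot x_1,\dots,\zeta_m\cdot x_m)$
with $\zeta_i^6=1$, we may assume that $g(x)$ is a polynomial in
$(\lambda,\mu,\Sigma)$. For each fixed positive $\lambda$, the map
$(\mu,\Sigma)\mapsto x$ is a polynomial isomorphism over $\C$, and the real
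points with positive definite $\Sigma_i$ are dense. So $g(x)\ne0$ for general
means and covariances, and Lemma \ref{lem:weights} gives the first assertion.

Let $J$ be the set of indices with $\mu_i'=-\mu_i$. Then
$\E[Y]-\E[Y']=2\sum_{i\in J}\lambda_i\mu_i$. For general means, this vanishes
only if $J$ is empty.
\end{proof}

\section{Conclusions}

\subsection{Outlook: The remaining ranks}

The bound $m<m(n)$ was used only in Lemma \ref{lem:finite}, to find a point at
which the map $(R_1\oplus R_2)^m\to R_6$ has injective differential. Theorems
\ref{thm:main} and \ref{thm:statistical} hold for every $n\ge4$ and every $m$
for which such a point exists. Any better rank estimate for this one matrix
would thus narrow the gap of order $n^2$ that remains in Question
\ref{question}.

\subsection{Outlook: Other even degrees}

In degree $2k$, the leading part of the analogue of \eqref{eq:noise} is a
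multiple of $Q^k(t_1^k+\dots+t_m^k)$. The Hessian argument of Lemma
\ref{lem:fermat} works for all $k\ge3$. It fails for $k=2$, in line with the
non-identifiability in degree $4$ observed in \cite{B}. We have not worked out
the other steps in higher degrees.

\end{document}
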